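\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Reach}{Reach}

\begin{document}

\title[Composition for Finitely Synchronized Products]{A Short Proof of the
Composition Theorem for Finitely Synchronized Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compositional model checking derives the properties of a product system from
those of its components. W\"ohrle and Thomas showed that this is possible for
FO(R), first-order logic with reachability predicates, over finitely
synchronized products of infinite transition systems. We give a short,
self-contained proof of their theorem in its general form, with parameterized
synchronizing transitions. If each component performs its local steps as early
as possible, then all synchronizations on a path to a given target start in a
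fixed finite set of states. So a bounded number of synchronizations always
suffices, and the theorem follows by the classical first-order composition
argument.
\end{abstract}

\maketitle

\section{Introduction}

Systems that arise in verification are usually assembled from components,
which work independently most of the time and occasionally take a joint step.
When the components have infinitely many states, one would like to obtain a
model checking algorithm for the whole system from algorithms for its parts.
For first-order logic FO this is achieved by the composition method of
Mostowski \cite{mos52} and of Feferman and Vaught \cite{fv59}; see
\cite{mak04} for a survey. Reachability, however, is not expressible in FO, and
it is the first thing a specification is likely to mention.

We consider the logic FO(R), which has a predicate $\Reach_\Gamma$ for the
existence of a path with labels from a given set $\Gamma$. The products we
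consider are finitely synchronized: a component may take part in a joint step
from only finitely many of its states. W\"ohrle and Thomas
\cite[Theorem~3.1]{wt07} proved that an FO(R)-formula over such a product can
be translated into a Boolean combination of FO(R)-formulas over the components.
In particular, the product inherits the decidability of the FO(R)-theory. This
covers, for instance, products of pushdown graphs, whose components even have a
decidable monadic second-order theory \cite{ms85}.

The purpose of this paper is to give a simpler proof of that theorem. The
difficulty comes from the components that stay idle during a joint step. They
may be in any state, so the product can have infinitely many vertices with an
outgoing synchronizing edge, and a path need not repeat any of them. In
\cite{wt07} this is handled by an induction over sets of synchronizing labels.
Paths are decomposed on two levels according to a family of equivalence
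relations, and component formulas are written down for each possible shape of
the decomposition.

We replace all of this by one observation. An idle component may as well run
ahead to the state from which it will next synchronize, or to its final state
if it will not synchronize again. It then waits in one of finitely many places.
Hence the synchronizing steps of a path can be carried out in a single finite
graph, and the size of that graph bounds the number of steps needed
(Lemma~\ref{lem:bound}). It follows that reachability is first-order definable
from the edge relations and reachability by local steps, and both of these are
evaluated componentwise.

Let us relate this to earlier work. Bounding the number of synchronizations and
then unfolding $\Reach_\Gamma$ is also the plan of \cite{wt07}; what differs is
how the bound is obtained and used. Moving local steps past independent steps
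is a standard idea going back at least to Lipton \cite{lip75}, and a
commutation of this kind appears in \cite[Lemma~2.1]{wt07}. Our treatment of
connectives and quantifiers is the classical one of \cite{mos52,fv59}. The
conference version \cite{wt04} of \cite{wt07} allows no idle components in a
joint step, so the difficulty described above does not arise there. Rabinovich
\cite{rab07} proved a composition theorem for modal logic with the modality EF
over asynchronous products. Felscher and Thomas \cite{fel08,ft09} added
conditions on path lengths; see also the thesis \cite{fel14}. We have not had
access to the full texts of these last three works, so our comparison of proofs
is with \cite{wt07}. No result from any of these papers is used in our proof.

Section~2 introduces the products, proves the bound, and defines the logic.
Section~3 derives the composition theorem.

\section{Preliminaries}

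The $i$th entry of a tuple $\bar v$ is written $v_i$. For binary relations,
$RR'$ is the composition (first $R$, then $R'$), and $R^0$ is the identity.

A \emph{transition system} is a graph $G=(V,(E_a)_{a\in\Sigma})$ with
$V\neq\emptyset$, a finite set $\Sigma$ of labels, and edge relations
$E_a\subseteq V\times V$. For $\Gamma\subseteq\Sigma$, the relation
$\Reach_\Gamma$ is the reflexive and transitive closure of
$\bigcup_{a\in\Gamma}E_a$.

\subsection{Synchronized Products}

We use the definitions of \cite{wt07}. Let $G_i=(V_i,(E^i_a)_{a\in\Sigma_i})$,
$1\le i\le n$, be transition systems. Each $\Sigma_i$ is the disjoint union of
a set $\Sigma_i^l$ of \emph{local} labels and a set $\Sigma_i^s$ of
\emph{synchronizing} labels, and no label is local in two components. Let
$\epsilon$ be a new symbol and $E^i_\epsilon$ the identity on $V_i$. A
\emph{synchronization constraint} is a set
$C\subseteq\prod_i(\Sigma_i^s\cup\{\epsilon\})$.

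The \emph{synchronized product} $G$ has the vertex set $V=\prod_iV_i$, the
label set $\Sigma=C\cup\bigcup_i\Sigma_i^l$, and the following edges:
\begin{itemize}
\item for $a\in\Sigma_i^l$, we have $\bar u\,E_a\,\bar v$ iff
  $u_i\,E^i_a\,v_i$ and $u_j=v_j$ for all $j\neq i$;
\item for $\bar c\in C$, we have $\bar u\,E_{\bar c}\,\bar v$ iff
  $u_i\,E^i_{c_i}\,v_i$ for all $i$.
\end{itemize}
A path of local edges in $G$ projects to a path of local edges in every
component. Conversely, $n$ such paths can be run one after another. Writing
$\Reach^i$ for reachability in $G_i$, we thus have for
$\Delta\subseteq\Sigma\setminus C$
\begin{equation}\label{eq:local}
(\bar u,\bar v)\in\Reach_\Delta\quad\Longleftrightarrow\quad
(u_i,v_i)\in\Reach^i_{\Delta\cap\Sigma_i^l}\ \text{ for all } i.
\end{equation}

For $\bar c\in C$ let $V_{\bar c}$ be the set of vertices with an outgoing
$\bar c$-edge. For $\bar u,\bar v\in V_{\bar c}$ put $\bar u\sim_{\bar c}\bar v$
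if $u_i=v_i$ whenever $c_i\neq\epsilon$. The product is \emph{finitely
synchronized} if each $\sim_{\bar c}$ has finitely many classes. Nothing is
required of the targets of synchronizing edges, and vertices may have infinite
degree.

Let $G$ be finitely synchronized. The states from which component $i$ takes
part in a joint step form the set
\[
F_i:=\{u_i\mid \bar u\in V_{\bar c}\text{ for some }\bar c\in C
\text{ with }c_i\neq\epsilon\}.
\]
This set is finite, because $C$ is finite and $u_i$ is constant on each class
of $\sim_{\bar c}$ when $c_i\neq\epsilon$. We put
\[
N:=\prod_{i=1}^n(|F_i|+1).
\]
The following lemma says that fewer than $N$ synchronizations always suffice.

\begin{lem}\label{lem:bound}
Let $G$ be finitely synchronized and $\Gamma\subseteq\Sigma$. Put
$L:=\Reach_{\Gamma\setminus C}$ and
$S:=\bigcup_{\bar c\in\Gamma\cap C}E_{\bar c}$. Then
\[
\Reach_\Gamma=\bigcup_{0\le k<N}L(SL)^k .
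\]
\end{lem}

\begin{proof}
The inclusion from right to left is clear. For the converse, fix a target
$\bar v$. Let $H$ be the graph on
\[
W:=\prod_{i=1}^n\bigl(F_i\cup\{v_i\}\bigr)
\]
with the edge relation $SL\cap(W\times W)$. We claim:
\begin{quote}
If $(\bar u,\bar v)\in\Reach_\Gamma$, then there is a $\bar w\in W$ such that
$\bar u\,L\,\bar w$ and $H$ has a path from $\bar w$ to $\bar v$.
\end{quote}
This proves the lemma: as $|W|\le N$, a shortest such path in $H$ has $k<N$
edges, and then $(\bar u,\bar v)\in L(SL)^k$.

We show the claim by induction on the length of a $\Gamma$-labeled path from
$\bar u$ to $\bar v$. For length $0$ take $\bar w=\bar v$. Otherwise let the
first edge lead from $\bar u$ to $\bar u'$, and let $\bar w'\in W$ be given by
the induction hypothesis for $\bar u'$. If this edge is local, then
$\bar u\,L\,\bar w'$ and we take $\bar w=\bar w'$. If its label is
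$\bar c\in C$, we let the idle components run ahead by setting
\[
(w_i,z_i):=\begin{cases}
(u_i,u'_i)&\text{if }c_i\neq\epsilon,\\
(w'_i,w'_i)&\text{if }c_i=\epsilon.
\end{cases}
\]
Then $\bar w\in W$, since $u_i\in F_i$ in the first case and
$w'_i\in F_i\cup\{v_i\}$ in the second. Write $L_i$ for the reflexive relation
$\Reach^i_{\Gamma\cap\Sigma_i^l}$. By \eqref{eq:local} we have
$u'_i\,L_i\,w'_i$ for all $i$. Moreover $u_i\,E^i_{c_i}\,u'_i$, which in the
second case means $u_i=u'_i$. In both cases we get
\[
u_i\;L_i\;w_i\;E^i_{c_i}\;z_i\;L_i\;w'_i .
\]
By \eqref{eq:local} again,
$\bar u\,L\,\bar w\,E_{\bar c}\,\bar z\,L\,\bar w'$. So $\bar u\,L\,\bar w$,
and $(\bar w,\bar w')$ is an edge of $H$, which we prefix to the path from
$\bar w'$ to $\bar v$.
\end{proof}

\subsection{First-Order Logic with Reachability}

The formulas of FO(R) over $\Sigma$ are built with $\neg$, $\vee$, $\wedge$
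and $\exists$ from the atoms $x=y$, $E_axy$ for $a\in\Sigma$, and
$\Reach_\Gamma(x,y)$ for $\Gamma\subseteq\Sigma$. Empty conjunctions are true,
empty disjunctions are false, and $E_\epsilon xy$ abbreviates $x=y$. The
\emph{FO(R)-theory} of a graph is the set of FO(R)-sentences true in it.

To speak about the components of a product $G$, we use a Boolean variable
$p_i(\psi)$ for each $i$ and each FO(R)-formula $\psi$ over $\Sigma_i$. An
assignment $s$ of vertices of $G$ to the first-order variables has coordinates
$s_1,\dots,s_n$, which are assignments in $G_1,\dots,G_n$. It induces the
Boolean interpretation $I_s$ that makes $p_i(\psi)$ true iff
$(G_i,s_i)\models\psi$.

\section{Synchronization and FO(R)}

We now prove the theorem of W\"ohrle and Thomas. Part (a) is the composition
theorem, for formulas with free variables, and part (b) is the transfer of
decidability.

\begin{thm}\label{thm:main}
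Let $G$ be a finitely synchronized product of $G_1,\dots,G_n$.
\begin{enumerate}
\item[(a)] Given an FO(R)-formula $\phi$ over $\Sigma$, one can construct
  finite sets $\Psi_i$ of FO(R)-formulas over $\Sigma_i$, whose free variables
  are among those of $\phi$, and a Boolean formula $\alpha$ in the variables
  $p_i(\psi)$, $\psi\in\Psi_i$, such that for all assignments $s$
  \[
  (G,s)\models\phi\quad\Longleftrightarrow\quad I_s\models\alpha .
  \]
  Besides $\phi$, the construction uses only the label sets, $C$, and $N$.
\item[(b)] If all $G_i$ have decidable FO(R)-theories, then so does $G$.
  Moreover, $N$ can be computed from the decision procedures for the $G_i$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Lemma~\ref{lem:bound}, an atom $\Reach_\Gamma(x,y)$ is equivalent in $G$
to $\bigvee_{k<N}\rho_k(x,y)$, where
\begin{align*}
\rho_0(x,y)&:=\Reach_{\Gamma\setminus C}(x,y),\\
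\rho_{k+1}(x,y)&:=\exists z\,\exists z'\Bigl(\rho_k(x,z)\wedge
  \bigvee_{\bar c\in\Gamma\cap C}E_{\bar c}zz'\ \wedge\ \rho_0(z',y)\Bigr)
\end{align*}
with fresh variables $z,z'$. We may therefore assume that the reachability
atoms of $\phi$ mention only local labels. We construct $\alpha$ by induction
on such formulas, and let $\Psi_i$ consist of those $\psi$ for which
$p_i(\psi)$ occurs in $\alpha$.

For atoms, the definition of $G$ and \eqref{eq:local} give the following
translations:
\[
\begin{array}{lcl}
x=y&\mapsto&\bigwedge_i p_i(x=y),\\[3pt]
E_axy\quad(a\in\Sigma_j^l)&\mapsto&
  p_j(E_axy)\wedge\bigwedge_{i\neq j}p_i(x=y),\\[3pt]
E_{\bar c}xy\quad(\bar c\in C)&\mapsto&\bigwedge_i p_i(E_{c_i}xy),\\[3pt]
\Reach_\Delta(x,y)\quad(\Delta\subseteq\Sigma\setminus C)&\mapsto&
  \bigwedge_i p_i\bigl(\Reach_{\Delta\cap\Sigma_i^l}(x,y)\bigr).
\end{array}
\]
A Boolean connective is translated by applying it to the translations of its
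arguments.

For $\exists x\,\phi'$, bring the translation of $\phi'$ into disjunctive
normal form. Under every $I_s$, the formula $\neg p_i(\psi)$ is equivalent to
$p_i(\neg\psi)$, and $p_i(\psi)\wedge p_i(\psi')$ to $p_i(\psi\wedge\psi')$.
Collecting the literals of each disjunct by component, we reach the form
$\bigvee_j\bigwedge_i p_i(\psi_{ij})$. The $n$ coordinates of a value for $x$
can be chosen independently of each other. Hence
$\bigvee_j\bigwedge_i p_i(\exists x\,\psi_{ij})$ is a translation of
$\exists x\,\phi'$.

(b) If $\phi$ is a sentence, then the $\Psi_i$ consist of sentences. We decide
these in the components and evaluate $\alpha$.

For a fixed product, $N$ is just a constant, but it can also be computed. The
set $V_{\bar c}$ is nonempty iff $G_i\models\exists x\exists y\,E_{c_i}xy$ for
all $i$, which is decidable. The set $F_i$ is defined in $G_i$ by the
disjunction of the formulas $\exists y\,E_{c_i}xy$ over all $\bar c\in C$ with
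$c_i\neq\epsilon$ and $V_{\bar c}\neq\emptyset$. For $k=0,1,2,\dots$ we decide
the first-order sentence saying that this disjunction has at most $k$
solutions. Since $F_i$ is finite, the answer is eventually positive, and this
first happens at $k=|F_i|$.
\end{proof}

We add two remarks on complexity. First, a bound that is a product over the
components cannot be avoided in Lemma~\ref{lem:bound}. Let the $G_i$ be
directed cycles of pairwise coprime lengths, with a synchronizing label $a$ on
every edge, and let $C=\{(a,\dots,a)\}$. Then $G$ is a single cycle of length
$\prod_i|F_i|$, so some pairs of vertices require $\prod_i|F_i|-1$
synchronizations. Second, the repeated passage to disjunctive normal form makes
the translation non-elementary, as it is in \cite{wt07}. Non-elementary lower
bounds for such decompositions are known already for modal logics over
asynchronous products \cite{gl12,gjl15}.

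\section{Conclusion}

In a finitely synchronized product, every reachable vertex can be reached with
a bounded number of synchronizations. We have shown this by a direct induction
on paths, and it reduces the composition theorem for FO(R) to the first-order
case.

Two directions proposed in \cite{wt07} are not pursued here, and the argument
has something to say about each:
\begin{enumerate}
\item For products of infinitely many components, the set $W$ is in general no
  longer finite, so a different bound would be needed.
\item For recurrent reachability or fragments of CTL, one has to take into
  account that the rescheduling in Lemma~\ref{lem:bound} preserves the
  endpoints of a path but not the vertices visited on the way.
\end{enumerate}

\end{document}
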